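\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{mainresult}{Theorem}
\newtheorem{maincorollary}[mainresult]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\1}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A Borg--Marchenko theorem for time-dependent potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inverse boundary problem for the equation
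\begin{equation*}
i\partial_tu+\partial_x^2u=V(t,x)u,\qquad (t,x)\in(0,T)\times(0,\infty),
\end{equation*}
with a real potential in $L^2_tL^1_x+L^2_tL^\infty_x$. We prove that, for every $T>0$, the Neumann-to-Dirichlet map at $x=0$ determines $V$ on all of $(0,T)\times(0,\infty)$. This settles global uniqueness for a formally determined inverse problem, with no smallness, smoothness or decay assumption and with a scaling-critical local integrability condition. The proof builds a unitary operator intertwining two evolutions with the same data, and uses a fundamental solution with sharp Gaussian bounds to show that this operator is local. The potential may take values in the bounded self-adjoint operators on a Hilbert space. It follows that, in every dimension, a real bounded time-dependent potential on a half-space, or on a semi-infinite waveguide with arbitrary cross-section, is determined by measurements on the flat end. We also show that it suffices to measure one number for each input, namely the total mass at time $T$.
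\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and a real potential $V$ on $(0,T)\times(0,\infty)$. Given a boundary input $f$, let $u^f$ solve
\begin{equation}\label{eq:ibvp}
\begin{cases}
i\partial_tu+\partial_x^2u=V(t,x)u & \text{in }(0,T)\times(0,\infty),\\
\partial_xu(t,0)=f(t),\qquad u(0,x)=0.
\end{cases}
\end{equation}
The \emph{Neumann-to-Dirichlet map} is $N_Vf=u^f(\cdot,0)$. It describes what can be learned about a driven quantum wire by probing it at one end. We ask whether $N_V$ determines $V$.

When $V$ does not depend on time, $N_V$ is a convolution whose symbol is a Weyl--Titchmarsh function, and the question goes back to the uniqueness theorem of Borg~\cite{Borg} and Marchenko~\cite{Marchenko}. A dynamical version was proved by Avdonin, Lenhart and Protopopescu~\cite{ALP} with the boundary control method~\cite{Belishev}. These arguments rest on invariance under time translations.

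When $V$ depends on time, the standard tool is geometric optics. A fast wave packet crosses the domain almost instantly and records a line integral of $V(t,\cdot)$, and one then inverts a ray transform. In dimension $n\ge2$ this gives the uniqueness theorem of Eskin~\cite{Eskin}, stability estimates in domains and waveguides~\cite{CKS,KS}, and results on manifolds that are simple or carry a convex function~\cite{KianTetlow,Tetlow}. Recent work treats nonlinear equations~\cite{KLV,KNV} and scattering data~\cite{Jia}. Also for $n\ge2$, Caro and Ruiz~\cite{CaroRuiz} recovered super-exponentially decaying potentials from the map that sends initial states to final states.

Two basic cases are out of reach of ray transforms. The first is dimension one, where there is only one line. Here the problem is \emph{formally determined}: the potential and the kernel of $N_V$ are both functions of two variables. The inverse scattering theory of the KP-I equation~\cite{Manakov,Zhou} concerns the same operator, but it uses data on the whole time axis and potentials that decay in space and time. For the wave equation, the half-line problem was solved by Dyatlov~\cite{Dyatlov}, in a setting with finite speed of propagation. For \eqref{eq:ibvp} we know of no earlier global uniqueness theorem, even for smooth potentials on a bounded interval observed at both ends. The second case is that of one-sided measurements in any dimension, for instance on the boundary of a half-space. A ray that enters the medium then never returns to the observer.

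We prove uniqueness in both cases. To treat them together, we let $u$ take values in a separable complex Hilbert space $\HH$. The reader interested only in dimension one may take $\HH=\C$. We call $V$ \emph{admissible} if it is a strongly measurable function on $(0,T)\times\R$, with values in the bounded self-adjoint operators on $\HH$, which vanishes for $x<0$ and has a decomposition
\[
 V=V^\flat+V^\sharp,\qquad
 \|V^\flat(t,x)\|\in L^2_tL^1_x,\qquad
 \|V^\sharp(t,x)\|\in L^2_tL^\infty_x.
\]
Such a potential generates a unitary propagator $U_V(t,s)$ on $L^2(\R;\HH)$. Besides $N_V$, we consider the \emph{reflection operator}
\[
 R_V=\1_-U_V(T,0)\1_-,\qquad \1_-=\1_{\{x<0\}}.
\]
It corresponds to preparing a state outside the medium and observing it outside the medium at one later time.

\begin{mainresult}\label{thm:main}
Let $T>0$, and let $V_1,V_2$ be admissible. If either
\[
 N_{V_1}f=N_{V_2}f\quad\text{for all }f\in C_c^\infty((0,T);\HH),
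 \qquad\text{or}\qquad R_{V_1}=R_{V_2},
\]
then $V_1=V_2$ almost everywhere on $(0,T)\times(0,\infty)$.
\end{mainresult}

Solutions are understood in the mild sense, which is made precise in Section~\ref{sec:main}. The space $L^2_tL^1_x$ is invariant under the scaling $V\mapsto\lambda^2V(\lambda^2t,\lambda x)$. For $\HH=\C$, the admissible class contains all real potentials on $(0,T)\times(0,\infty)$ that lie in $L^p_{t,x}$ for some $2\le p\le\infty$, and all real stationary potentials in $L^1+L^\infty$. Nothing about $V_1-V_2$ is assumed near $t=0$, near $t=T$ or near the boundary.

The proof goes as follows. Equality of the data gives unitary operators $K(t)$ which send solutions for $V_1$ to solutions for $V_2$ and do not change them on $\{x<0\}$. The kernel of $K(t)-\mathrm{Id}$ is therefore supported in a quadrant, and we must shrink its support to the diagonal. Fix a time, say $t=0$, and a depth $a>0$. We use the weight $e^{\Phi}$, where
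\begin{equation}\label{eq:weight}
 \Phi(t,x)=\frac{h\,(a-x)_+^2}{4(h^2+t^2)},\qquad 0<h\le1.
\end{equation}
For $x<a$ this is the decay rate of a Gaussian that focuses at $(0,a)$ as $h\to0$. We construct many solutions $u_h$ for $V_1$ that decay at this rate. A Carleman estimate with the \emph{same} weight shows that $Ku_h$ has the same decay, up to a subexponential factor. Letting $h\to0$, we find that $K(0)$ preserves $L^2(0,a)$. Since $a$ is arbitrary, $K(0)$ is local, and Galilean boosts then force it to be the identity.

Several ingredients have close precedents. The construction of $K$ from inner products is modelled on the boundary control method~\cite{Belishev}. A mixed kernel for two different potentials also appears in recent work on the elliptic problem~\cite{CJLT}. Weights of the form \eqref{eq:weight} come from the work of Escauriaza, Kenig, Ponce and Vega~\cite{EKPV} on Hardy's uncertainty principle. Our fundamental solution propagates positive frequencies forward and negative frequencies backward, as is done for exponential weights in~\cite{KPV,Manakov}. Unique continuation from a half-space with rough potentials is due to Ionescu and Kenig~\cite{IK}; the version we need follows from our estimate. To extend rough solutions by zero, we use the time-averaged trace argument of Pineau, Ramos and Taylor~\cite{PRT}.

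Because Theorem~\ref{thm:main} requires no regularity in time, any transversal dynamics can be absorbed into the potential. This gives the result in higher dimensions.

\begin{maincorollary}\label{cor:cylinder}
Let $M$ be a Riemannian manifold, possibly noncompact or with boundary, and let $A$ be a self-adjoint realization of $-\Delta_M$ in $L^2(M)$. For every $T>0$, a real potential $V\in L^\infty((0,T)\times(0,\infty)\times M)$ is determined by the map $f\mapsto u|_{x=0}$ associated with
\[
 i\partial_tu+\partial_x^2u-Au=Vu,\qquad \partial_xu|_{x=0}=f,\qquad u|_{t=0}=0.
\]
\end{maincorollary}

The case $M=\R^{n-1}$ is the half-space. No condition is placed on the geodesics of $M$.

Our last result removes all phase information from the measurements.

\begin{mainresult}\label{thm:mass}
Let $V_1,V_2$ be admissible, and let $u_1^f,u_2^f$ be the corresponding solutions of \eqref{eq:ibvp}. If
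\[
 \|u_1^f(T)\|_{L^2(0,\infty)}=\|u_2^f(T)\|_{L^2(0,\infty)}
 \quad\text{for all }f\in C_c^\infty((0,T);\HH),
\]
then $V_1=V_2$ almost everywhere.
\end{mainresult}

Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:cylinder} and Theorem~\ref{thm:mass} are derived from it in Sections~\ref{sec:cylinder} and~\ref{sec:mass}. In Section~\ref{sec:comments} we treat a bounded interval observed at both ends and describe the limits of the method.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Function spaces are $\HH$-valued, and inner products are linear in the first argument. Norms of potentials refer to the pointwise operator norm. Put $P=i\partial_t+\partial_x^2$ and $S(t)=e^{it\partial_x^2}$. For a compact interval $I$, let $\X(I)$ consist of those $u\in C(I;L^2(\R))$ for which $u(t)$ is continuous for almost every $t$ and
\[
 \|u\|_{\X}=\|u\|_{L^\infty_tL^2_x}+\|u\|_{L^4_tL^\infty_x}<\infty.
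\]
Let $\Y(I)=L^1(I;L^2)+L^{4/3}(I;L^1)$. The solution of $Pu=F+f(t)\delta_0$ with $u(s)=\varphi$ is given by Duhamel's formula and is unique among distributional solutions in $C(I;L^2)$. It belongs to $\X(I)$ and obeys the Strichartz estimate
\begin{equation}\label{eq:strichartz}
 \|u\|_{\X}\le C\bigl(\|\varphi\|_2+\|F\|_{\Y}+\|f\|_{L^{4/3}}\bigr)
\end{equation}
with an absolute constant; see~\cite{KeelTao}. The $TT^*$ proof uses only unitarity, the bound $|4\pi t|^{-1/2}$ for the kernel of $S(t)$, and the Hardy--Littlewood--Sobolev inequality. It therefore applies to $\HH$-valued functions and to the point source.

By H\"older's inequality,
\[
 \|Vu\|_{\Y(I)}\le\bigl(\|V^\flat\|_{L^2(I;L^1)}+\|V^\sharp\|_{L^1(I;L^\infty)}\bigr)\|u\|_{\X(I)}.
\]
A contraction argument on short intervals shows that $Pu=Vu+F+f\delta_0$ is well posed in $\X$, in both time directions. It also gives
\begin{equation}\label{eq:short}
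 \|U_V(t,s)-S(t-s)\|_{L^2\to L^2}\longrightarrow0\quad\text{as }t\to s.
\end{equation}
If $Pu=F+f\delta_0$ and $Pv=G+g\delta_0$, then mollification in $x$ gives Green's identity
\begin{equation}\label{eq:green}
 i\langle u,v\rangle_{L^2}\Big|_{t_1}^{t_2}
 =\int_{t_1}^{t_2}\!\!\int_\R\bigl(\langle F,v\rangle-\langle u,G\rangle\bigr)dx\,dt
 +\int_{t_1}^{t_2}\bigl(\langle f,v(\cdot,0)\rangle-\langle u(\cdot,0),g\rangle\bigr)dt.
\end{equation}
In particular, $U_V(t,s)$ is unitary.

We write $V^e(t,x)=V(t,|x|)$. The solution $u^f$ of \eqref{eq:ibvp} is, by definition, the restriction to $x>0$ of the even function in $\X([0,T])$ that solves
\[
 Pu=V^eu+2f\delta_0,\qquad u(0)=0.
\]
We use the same symbol for this even function. Thus $N_V$ is bounded from $L^{4/3}(0,T)$ to $L^4(0,T)$.

All our kernel bounds come from the following calculus lemma.

\begin{lemma}\label{lem:gauss}
Let $\re\alpha>0$ and $\beta\in\C$, and put $J_m=\int_0^\infty\xi^me^{-\alpha\xi^2-\beta\xi}\,d\xi$. Then, with an absolute constant $C$:
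\begin{itemize}
\item[(a)] $|J_0|\le C|\alpha|^{-1/2}\sup_{\xi\ge0}|e^{-\alpha\xi^2-\beta\xi}|$;
\item[(b)] if $\beta\ne0$ and $\re(\beta/\sqrt\alpha)\ge0$, then $|J_m|\le C|\beta|^{-m-1}$ for $m=0,1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu$ be the supremum in (a), attained at $\xi_0$. The modulus of the integrand is at most $\mu e^{-\re\alpha\,(\xi-\xi_0)^2}$. This proves (a) when $\re\alpha\ge|\im\alpha|$. In the other case we apply van der Corput's second derivative estimate to the phase, noting that the modulus has total variation at most $2\mu$.

For (b), rotate the contour to obtain
\[
 J_m=\alpha^{-(m+1)/2}\int_0^\infty r^me^{-r^2}e^{-zr}\,dr,\qquad z=\beta/\sqrt\alpha.
\]
Since $|e^{-zr}|\le1$, integrating by parts $m+1$ times bounds the integral by $C|z|^{-m-1}$.
\end{proof}

Until the end of Proposition~\ref{prop:solutions}, we translate time so that a chosen instant of $(0,T)$ becomes $t=0$. We work on an interval $I=[-\tau,\tau]$ inside the translated time domain, with $\tau\le1$. Fix $a>0$, let $\Phi$ be given by \eqref{eq:weight}, and set
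\[
 \zeta_t=h+it,\qquad
 \gamma_c(t,x)=\zeta_t^{-1/2}\exp\Bigl(-\frac{(x-c)^2}{4\zeta_t}\Bigr),\qquad
 [u]_h=\|e^\Phi u\|_{L^4(I;L^\infty(0,a))}.
\]
Each $\gamma_c$ solves $P\gamma_c=0$. No constant below depends on $h$.

For $c\in\R$, $t\ne s$ and $\sigma=\operatorname{sgn}(t-s)$, define the scalar kernel
\begin{equation}\label{eq:kernel}
 E_c(t,x;s,y)=\frac{-i\sigma}{2\pi}\int_{\sigma\xi>0}
 e^{i\xi(x-y)-i\xi^2(t-s)}\,\frac{\gamma_c(t,x-2\xi(t-s))}{\gamma_c(s,y)}\,d\xi.
\end{equation}
Let $\Pi_\pm$ be the projections onto positive and negative frequencies. The Galilean identity
\begin{equation}\label{eq:galilei}
 S(t)[e^{i\xi\,\cdot}g](x)=e^{i\xi x-i\xi^2t}(S(t)g)(x-2\xi t)
\end{equation}
shows that, as tempered distributions,
\begin{equation}\label{eq:kernel-op}
 E_c(t,\cdot\,;s,y)=-i\sigma\,S(t-s)\Bigl[\frac{\gamma_c(s,\cdot)}{\gamma_c(s,y)}\,\Pi_\sigma\delta_y\Bigr].
\end{equation}
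We let the centre depend on the source point by setting $c(y)=\max\{a,y\}$ and $E=E_{c(y)}$.

\begin{lemma}\label{lem:kernel}
Let $s,t\in I$ with $s\ne t$. For fixed $c$, the kernel $E_c$ is smooth and satisfies $(-i\partial_s+\partial_y^2)E_c=0$. Moreover:
\begin{itemize}
\item[(i)] for all $x,y\in\R$, with an absolute constant $C$,
\[
 |E|\le C|t-s|^{-1/2}e^{\Phi(s,y)-\Phi(t,x)};
\]
\item[(ii)] for $x\le a<y$ and $s\neq0$,
\[
 |E|\le C|s|^{-1/2}(y-x)^{-1}e^{-\Phi(t,x)};
\]
\item[(iii)] for $0<\delta<a/2$, $0\le x\le a-2\delta$ and $a-\delta\le y\le a$,
\[
 |E_a|+|\partial_yE_a|\le C_{a,\delta}\,h^{-4}e^{\Phi(s,y)-\Phi(t,x)}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Completing the square shows that the integrand in \eqref{eq:kernel} equals $\gamma_{c+2i\eta}(t,x)/\gamma_{c+2i\eta}(s,y)$, where $\eta=\xi\zeta_s$. Hence
\[
 E_c=\frac{-i}{2\pi}\int_0^{\sigma\zeta_s\infty}
 \gamma_{c+2i\eta}(t,x)\,\zeta_s^{-1/2}\exp\Bigl(\frac{(y-c-2i\eta)^2}{4\zeta_s}\Bigr)d\eta.
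\]
Expanding the square instead, and replacing $\xi$ by $\sigma\xi$, we get
\begin{equation}\label{eq:kernel-J}
 E_c=\frac{-i\sigma}{2\pi}\,\frac{\gamma_c(t,x)}{\gamma_c(s,y)}\,J_0,\qquad
 \alpha=|t-s|\omega,\qquad \beta=(c-x)\omega-i\sigma(c-y),
\end{equation}
where
\[
 \omega=i\sigma\frac{\zeta_s}{\zeta_t},\qquad \re\omega=\frac{h|t-s|}{|\zeta_t|^2}>0.
\]
So the $\eta$-integrand has Gaussian decay in an open sector around the ray of integration. By Cauchy's theorem, the ray may be kept fixed when $s$ varies slightly. The integrand is annihilated by $-i\partial_s+\partial_y^2$, which proves the first assertion.

To prove (i), take $c=c(y)$. In \eqref{eq:kernel}, the function $\gamma_c(t,\cdot)$ is evaluated only at points $x'\le x$. At such points
\[
 |\gamma_c(t,x')|\le|\zeta_t|^{-1/2}\exp\Bigl(-\frac{h(c-x)_+^2}{4|\zeta_t|^2}\Bigr)
 \le|\zeta_t|^{-1/2}e^{-\Phi(t,x)}.
\]
Also $|\gamma_c(s,y)|=|\zeta_s|^{-1/2}e^{-\Phi(s,y)}$ and $|\alpha|=|t-s|\,|\zeta_s|/|\zeta_t|$. Now Lemma~\ref{lem:gauss}(a) gives (i).

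In (ii) we have $c=y$ and $\beta=(y-x)\omega$, so $\re(\beta/\sqrt\alpha)>0$. Lemma~\ref{lem:gauss}(b) gives
\[
 |E|\le C|\zeta_t/\zeta_s|^{1/2}(y-x)^{-1}e^{-\Phi(t,x)}.
\]
This implies (ii), because $|\zeta_t|\le\sqrt2$ and $|\zeta_s|\ge|s|$.

For (iii), differentiate \eqref{eq:kernel-J} with $c=a$:
\[
 |E_a|+|\partial_yE_a|\le C_ah^{-1/2}e^{\Phi(s,y)-\Phi(t,x)}\bigl(h^{-1}|J_0|+|J_1|\bigr).
\]
If $|t-s|\ge h/4$, then $\re\alpha\ge h^3/32$ and $\re\beta\ge0$. Therefore $|J_0|\le Ch^{-3/2}$ and $|J_1|\le Ch^{-3}$. If $|t-s|<h/4$, then $|\omega|\ge3/4$, and so
\[
 |\beta|\ge(a-x)|\omega|-(a-y)\ge\delta/2.
\]
In this case put $\vartheta=\arg\sqrt\omega\in(-\pi/4,\pi/4)$. Then
\[
 |\omega|^{1/2}\re(\beta/\sqrt\omega)\ge(a-x)|\omega|\cos\vartheta-(a-y)|\sin\vartheta|\ge0.
\]
Lemma~\ref{lem:gauss}(b) gives $|J_0|+|J_1|\le C_\delta$, and (iii) follows.
\end{proof}

Used as a left inverse of $P$, the kernel gives a Carleman estimate.

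\begin{proposition}\label{prop:carleman}
There is an absolute $\varepsilon_*>0$ for which the following holds. Suppose that $V$ is admissible and $\|V\|_{L^2(I;L^1(0,a))}\le\varepsilon_*$. Let $w\in\X(I)$ and $F\in\Y(I)$ vanish for $x<0$ and satisfy $Pw=Vw+F$. Then, for every $\varepsilon>0$ and $0<h\le1$,
\begin{equation}\label{eq:carleman}
 [w]_h\le C\|e^\Phi F\|_{L^{4/3}(I;L^1(0,a))}+C_{a,\tau,\varepsilon}\,e^{\varepsilon/h}\|w\|_{\X}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that the right side is finite.

\medskip
\noindent\emph{Step 1: a representation formula.}
Fix $0<\delta<a/2$ with $\delta^2<\varepsilon$. Choose smooth cutoffs $\theta$ and $\chi$ with values in $[0,1]$ as follows. The function $\theta$ has compact support in $(-\tau,\tau)$ and equals one on $[-\tau/2,\tau/2]$. The function $\chi$ equals one on $(-\infty,a-\delta]$ and zero on $[a,\infty)$. Then $z=\theta(t)\chi(x)w$ has compact support, and
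\[
 Pz=G+\theta\bigl(2\partial_x(\chi'w)-\chi''w\bigr),\qquad
 G=\theta\chi(Vw+F)+i\theta'\chi w.
\]
Fix $(t,x)$. By Lemma~\ref{lem:kernel}, for $s\ne t$ the derivative of $i\int E_az\,dy$ with respect to $s$ is the distribution $Pz(s)$ applied to $E_a(t,x;s,\cdot)$. Integrate this over $|s-t|>\rho$. By \eqref{eq:kernel-op}, the boundary terms add up to
\[
 \sum_{\pm}S(\pm\rho)\Bigl[\gamma_a(t\mp\rho)\,\Pi_\pm\bigl(z(t\mp\rho)/\gamma_a(t\mp\rho)\bigr)\Bigr](x).
\]
Since $z/\gamma_a\in C(I;L^2)$ and $\Pi_++\Pi_-=\mathrm{Id}$, this sum tends to $z(t)$ in $L^2$ as $\rho\to0$. Hence, for almost every $(t,x)\in I\times[0,a-2\delta]$,
\begin{equation}\label{eq:rep}
 z(t,x)=\iint E_aG\,dy\,ds-\iint\theta\,(2\chi'\partial_yE_a+\chi''E_a)\,w\,dy\,ds.
\end{equation}
Both integrals converge absolutely for almost every $t$, by parts (i) and (iii) of Lemma~\ref{lem:kernel}.

\medskip
\noindent\emph{Step 2: the weighted bound.}
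Convolution with $|t|^{-1/2}$ maps $L^{4/3}$ to $L^4$. On the support of $\chi'$ we have $\Phi\le\delta^2/h$. Thus \eqref{eq:rep} and Lemma~\ref{lem:kernel} give
\[
 \|e^\Phi z\|_{L^4(I;L^\infty(0,a-2\delta))}
 \le C\|e^\Phi G\|_{L^{4/3}_tL^1_x}+C_{a,\delta}h^{-4}e^{\delta^2/h}\|w\|_{\X}.
\]
On $I\times[0,a]$ we have $\Phi\le a^2/\tau^2$ when $|t|\ge\tau/2$, and $\Phi\le\delta^2/h$ when $x\ge a-2\delta$. These bounds control the term containing $\theta'$. They also control $e^\Phi w$ outside the rectangle $[-\tau/2,\tau/2]\times[0,a-2\delta]$, on which $w=z$. Consequently
\[
 [w]_h\le C\varepsilon_*[w]_h+C\|e^\Phi F\|_{L^{4/3}(I;L^1(0,a))}
 +C_{a,\tau,\delta}h^{-4}e^{\delta^2/h}\|w\|_{\X},
\]
with $C$ absolute. Since $[w]_h$ is finite, the first term can be absorbed when $C\varepsilon_*\le1/2$. Finally $h^{-4}e^{\delta^2/h}\le C_{\delta,\varepsilon}e^{\varepsilon/h}$.
\end{proof}

The next lemma turns a weighted bound into vanishing at the focusing time.

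\begin{lemma}\label{lem:vanish}
Suppose that, as $h\to0$, the functions $w_h$ are bounded in $\X(I)$ and $Pw_h$ is bounded in $L^{4/3}(I;L^1(0,a))$. Suppose also that $[w_h]_h=O(e^{\varepsilon/h})$ for every $\varepsilon>0$. Then $w_h(0)\to0$ weakly in $L^2(0,a)$.
\end{lemma}

\begin{proof}
Let $b<a$ and $g\in C_c^\infty(0,b)$, and put $m_h(t)=\langle w_h(t),g\rangle_{L^2}$. The equation shows that $m_h'$ is bounded in $L^{4/3}(I)$. For $0\le t\le h$ and $x\le b$ we have $\Phi\ge(a-b)^2/(8h)$. Hence $\|m_h\|_{L^4(0,h)}$ is exponentially small in $1/h$, and
\[
 |m_h(0)|\le h^{-1/4}\|m_h\|_{L^4(0,h)}+h^{1/4}\|m_h'\|_{L^{4/3}(0,h)}\longrightarrow0.
\]
Such functions $g$ are dense in $L^2(0,a)$, and $w_h(0)$ is bounded there.
\end{proof}

We now use the kernel as a right inverse, to construct $L^2$ solutions with Gaussian decay to the left of $a$.

\begin{proposition}\label{prop:solutions}
Let $V$ be admissible, put $\nu(t)=\|V^\flat(t)\|_{L^1}+\|V^\sharp(t)\|_{L^\infty}$, and suppose that
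\begin{equation}\label{eq:regular}
 |t|^{-1/2}\nu(t)\ \text{ belongs to }L^{4/3}\text{ near }t=0.
\end{equation}
Given $a>0$, the following holds for all sufficiently small $\tau$. For every $\varphi\in C_c^\infty(a,\infty)$ there are solutions $u_h\in\X(I)$ of $Pu_h=Vu_h$ such that
\[
 \limsup_{h\to0}\bigl(\|u_h\|_{\X}+[u_h]_h\bigr)<\infty,\qquad
 \limsup_{h\to0}\|u_h(0)-\varphi\|_2\le\tfrac12\|\varphi\|_2.
\]
\end{proposition}

\begin{proof}
We move the part of $V^\sharp$ on $0\le x\le a+1$ into $V^\flat$. This increases $\nu$ by at most a factor $a+2$. Set
\[
 \kappa(\tau)=\|\nu\|_{L^2(I)}+\bigl\||t|^{-1/2}\nu\bigr\|_{L^{4/3}(I)},
 \qquad \|u\|_h=\|u\|_{\X}+[u]_h.
\]
Then $\kappa(\tau)\to0$ as $\tau\to0$. For each $h$, the norm $\|\cdot\|_h$ is equivalent to that of $\X(I)$.

\medskip
\noindent\emph{Step 1: comparison with Duhamel's formula.}
We have $\Pi_\sigma\delta_y=\frac12\delta_y+\frac{i\sigma}{2\pi}\,\mathrm{p.v.}\,\frac1{x-y}$. So \eqref{eq:kernel-op} becomes
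\begin{equation}\label{eq:split}
 E(t,\cdot\,;s,y)=-iS(t-s)\bigl[\sigma\Pi_\sigma\delta_y+b_s(\cdot,y)\bigr],\qquad
 b_s(x,y)=\frac{i}{2\pi(x-y)}\Bigl(\frac{\gamma_{c(y)}(s,x)}{\gamma_{c(y)}(s,y)}-1\Bigr).
\end{equation}
Let $B_s$ be the operator with kernel $b_s$. We claim that
\begin{align}
 \|B_sF\|_2&\le C_a|s|^{-1/2}\|e^{\Phi(s,\cdot)}F\|_1
 &&\text{if $F$ is supported in }[0,\infty),\label{eq:B1}\\
 \|B_sF\|_2&\le C\|F\|_2
 &&\text{if $F$ is supported in }[a,\infty).\label{eq:B2}
\end{align}
Fix $y\ge0$ and put $g(x)=\exp(-(x-c(y))^2/(4\zeta_s))$. Then $|g|\le1$ and $|g(y)|=e^{-\Phi(s,y)}$. Moreover $|g'(x)|\le(a+1)/(2|s|)$ when $|x-y|\le1$. It follows that
\[
 |b_s(x,y)|\le C_ae^{\Phi(s,y)}\min\{|s|^{-1},|x-y|^{-1}\}.
\]
Taking the $L^2$ norm in $x$ proves \eqref{eq:B1}. On functions supported in $[a,\infty)$, the operator $\Pi_++B_s$ is convolution with $e^{-x^2/(4\zeta_s)}\Pi_+\delta_0$. Its Fourier multiplier is
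\[
 \sqrt{\zeta_s/\pi}\int_0^\infty e^{-\zeta_s(\eta-\xi)^2}\,d\eta,
\]
which is uniformly bounded by Lemma~\ref{lem:gauss}(a). This proves \eqref{eq:B2}.

For $u\in\X(I)$, define
\begin{equation}\label{eq:Top}
 \mathcal Tu(t)=-i\int_{-\tau}^tS(t-s)V(s)u(s)\,ds
 +iS(t)\int_IS(-s)(\Pi_--B_s)V(s)u(s)\,ds.
\end{equation}
The projection $\Pi_-$ commutes with $S(-s)$ and can be taken outside the integral. Hence \eqref{eq:strichartz}, \eqref{eq:B1}, \eqref{eq:B2} and H\"older's inequality show that the last integral has $L^2$ norm at most $C_a\kappa(\tau)\|u\|_h$. Therefore
\begin{equation}\label{eq:T-X}
 P\mathcal Tu=Vu,\qquad \|\mathcal Tu\|_{\X}\le C_a\kappa(\tau)\|u\|_h.
\end{equation}

\medskip
\noindent\emph{Step 2: the weighted norm.}
Note that $\sigma\Pi_\sigma=\1_{\{t>s\}}\mathrm{Id}-\Pi_-$. Comparing \eqref{eq:split} with \eqref{eq:Top}, we find that
\[
 \mathcal Tu(t,x)=\int_I\int_0^\infty E(t,x;s,y)V(s,y)u(s,y)\,dy\,ds
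\]
for almost every $(t,x)\in I\times[0,a]$. Indeed, when $V^\sharp$ is truncated to a bounded range of $y$, this follows by testing and Fubini's theorem. The truncation is then removed by dominated convergence, using \eqref{eq:B2} and Lemma~\ref{lem:kernel}(ii).

We estimate the contribution of $V^\flat$ by Lemma~\ref{lem:kernel}(i) and the Hardy--Littlewood--Sobolev inequality. For $V^\sharp$, which is supported in $y\ge a+1$, we use Lemma~\ref{lem:kernel}(ii) and the Cauchy--Schwarz inequality in $y$. The result is
\[
 [\mathcal Tu]_h\le C\|e^\Phi V^\flat u\|_{L^{4/3}_tL^1_x}
 +C\int_I|s|^{-1/2}\|V^\sharp(s)u(s)\|_2\,ds\le C\kappa(\tau)\|u\|_h.
\]
Together with \eqref{eq:T-X}, this gives $\|\mathcal Tu\|_h\le C_a\kappa(\tau)\|u\|_h$, uniformly in $h$.

\medskip
\noindent\emph{Step 3: the free solution.}
Put
\[
 u_h^0(t,x)=S(t)e^{h\partial_x^2}\varphi(x)=(4\pi)^{-1/2}\int\gamma_c(t,x)\varphi(c)\,dc.
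\]
Then $\|u_h^0\|_{\X}\le C\|\varphi\|_2$, and $u^0_h(0)\to\varphi$ in $L^2$. If $0\le x\le a$ and $c$ lies in the support of $\varphi$, then $c-x$ is bounded below and $|\gamma_c|\le|\zeta_t|^{-1/2}e^{-\Phi}$. Since $\gamma_c=-2\zeta_t(c-x)^{-1}\partial_c\gamma_c$, one integration by parts gives $e^\Phi|u_h^0|\le C_\varphi$ on $I\times[0,a]$. We use this bound for $|t|\le h^{1/3}$. For the other times $\Phi\le a^2h^{1/3}/4$. Thus
\[
 [u_h^0]_h\le C_\varphi h^{1/12}+e^{a^2h^{1/3}/4}\|u_h^0\|_{\X}.
\]
Hence $\limsup_{h\to0}\|u_h^0\|_h\le C_0\|\varphi\|_2$, with an absolute constant $C_0\ge1$.

Take $\tau$ so small that $C_a\kappa(\tau)\le1/(4C_0)$, and set $u_h=(\mathrm{Id}-\mathcal T)^{-1}u_h^0$. Then $Pu_h=Vu_h$ and $\|u_h\|_h\le2\|u_h^0\|_h$. Finally,
\[
 \limsup_{h\to0}\|u_h(0)-\varphi\|_2\le\limsup_{h\to0}\|\mathcal Tu_h\|_h\le\tfrac12\|\varphi\|_2.\qedhere
\]
\end{proof}

We return to the original time variable, and write $U_j=U_{V_j}$ and $W=V_2-V_1$. Let $L^2_-$ be the space of $L^2$ functions supported in $x\le0$. The last lemma puts both kinds of data in a common form.

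\begin{lemma}\label{lem:data}
Under either hypothesis of Theorem~\ref{thm:main},
\begin{equation}\label{eq:compress}
 \1_-U_1(t,s)\1_-=\1_-U_2(t,s)\1_-\qquad\text{for all }s,t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
\noindent\emph{Step 1: extension by zero.}
Let $z\in\X([0,T])$ be even in $x$, with $Pz=G\in\Y$ and $z(\cdot,0)=0$. We claim that
\begin{equation}\label{eq:extension}
 P(\1_{\{x>0\}}z)=\1_{\{x>0\}}G.
\end{equation}
As in \cite[Section~2]{PRT}, we first average in time. For scalar $\theta\in C_c^\infty(0,T)$, the function $H(x)=\int\theta(t)z(t,x)\,dt$ is continuous and satisfies
\[
 H''=\int(\theta G+i\theta'z)\,dt\in L^1_{\mathrm{loc}}.
\]
So $H$ is $C^1$. We have $H(0)=0$ by assumption, and $H'(0)=0$ because $H$ is even. Thus $(\1_{\{x>0\}}H)''=\1_{\{x>0\}}H''$, which proves \eqref{eq:extension}.

\medskip
\noindent\emph{Step 2: if $N_{V_1}=N_{V_2}$, then $R_{V_1}=R_{V_2}$.}
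Fix $\varphi,\psi\in L^2_-$, and put $u(t)=U_1(t,0)\varphi$ and $v(t)=U_2(t,T)\psi$. For any input $f$, Step 1 applies to $u_2^f-u_1^f$. So $d=\1_{\{x>0\}}(u_2^f-u_1^f)$ solves $Pd=V_2d+Wu_1^f$, with $d(0)=0$. Green's identity \eqref{eq:green} gives
\begin{equation}\label{eq:orth}
 \iint\langle u_1^f,Wv\rangle\,dx\,dt=i\langle d(T),\psi\rangle=0.
\end{equation}
Let $z$ be the even solution of $Pz=V_1^ez+(Wv)^e$ with $z(T)=0$. Applying \eqref{eq:green} to $u_1^f$ and $z$, and using \eqref{eq:orth}, we get $\int\langle f,z(\cdot,0)\rangle\,dt=0$ for all $f$. Therefore $z(\cdot,0)=0$. By Step 1, $\tilde z=\1_{\{x>0\}}z$ solves $P\tilde z=V_1\tilde z+Wv$. Applying \eqref{eq:green} to the pairs $(u,v)$ and $(u,\tilde z)$ now gives
\[
 i\langle(U_2(T,0)-U_1(T,0))\varphi,\psi\rangle
 =\iint\langle u,Wv\rangle\,dx\,dt=i\langle\varphi,\tilde z(0)\rangle=0.
\]

\medskip
\noindent\emph{Step 3: intermediate times.}
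Suppose that $d\in C([0,t_1];L^2(-\infty,0))$ solves $Pd=0$ for $x<0$ and vanishes at times $0$ and $t_1$. Then $\hat d(\lambda)=\int_0^{t_1}e^{i\lambda t}d(t)\,dt$ is an entire function with values in $L^2(-\infty,0)$, and $\partial_x^2\hat d+\lambda\hat d=0$. For $\lambda>0$ this equation has no nonzero square-integrable solution on a half-line. Hence $\hat d\equiv0$, and so $d=0$.

Assume that $R_{V_1}=R_{V_2}$. Applying this observation to $(U_2(t,0)-U_1(t,0))\varphi$, with $\varphi\in L^2_-$, proves \eqref{eq:compress} when $s=0$. Taking adjoints proves it when $t=0$. For fixed $s$, we can now apply the observation on $[0,s]$ to $(U_2(t,s)-U_1(t,s))\varphi$. This gives \eqref{eq:compress} for $t\le s$, and taking adjoints gives the remaining case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\noindent\emph{Step 1: the intertwining operator.}
For fixed $j$ and $t$, the vectors $U_j(t,s)\varphi$, with $s\in[0,T]$ and $\varphi\in L^2_-$, span a dense subspace of $L^2(\R)$. Indeed, if $\psi$ is orthogonal to all of them, then $w(s)=U_j(s,t)\psi$ vanishes for $x<0$ at all times. Apply Proposition~\ref{prop:carleman} with $F=0$ around the time $T/2$, and then Lemma~\ref{lem:vanish} with $w_h=w$. This shows that $w(T/2)=0$ on $(0,a)$ for every $a$. Hence $\psi=0$.

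By Lemma~\ref{lem:data}, the inner products
\[
 \langle U_j(t,s)\varphi,U_j(t,s')\varphi'\rangle=\langle U_j(s',s)\varphi,\varphi'\rangle,
 \qquad\varphi,\varphi'\in L^2_-,
\]
do not depend on $j$. So $U_1(t,s)\varphi\mapsto U_2(t,s)\varphi$ extends to a unitary operator $K(t)$ on $L^2(\R)$. By construction,
\begin{equation}\label{eq:K}
 K(t)U_1(t,s)=U_2(t,s)K(s),\qquad K(t)\1_-=\1_-=\1_-K(t).
\end{equation}
The last equality follows from the preceding one by unitarity. The first equality shows that $K(t)$ is strongly continuous in $t$.

\medskip
\noindent\emph{Step 2: the operator $K(t)$ is local.}
Let $\nu_j\in L^2(0,T)$ be associated with $V_j$ as in Proposition~\ref{prop:solutions}. By Fubini's theorem, almost every $t_0\in(0,T)$ satisfies
\[
 \int_0^T|t-t_0|^{-2/3}\bigl(\nu_1(t)+\nu_2(t)\bigr)^{4/3}\,dt<\infty.
\]
Fix such a time and translate it to zero, so that \eqref{eq:regular} holds for both potentials. Fix $a>0$. Take $\tau$ small enough for Proposition~\ref{prop:solutions} with $V_1$ and for Proposition~\ref{prop:carleman} with $V_2$.

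Given $\varphi\in C_c^\infty(a,\infty)$, let $u_h$ be the solutions for $V_1$ from Proposition~\ref{prop:solutions}, and set
\[
 w_h(t)=K(t)u_h(t)-u_h(t).
\]
By \eqref{eq:K}, $Ku_h$ is a solution for $V_2$ with the same $L^2$ norm as $u_h$. Hence $w_h$ is bounded in $\X(I)$ as $h\to0$, vanishes for $x<0$, and solves
\[
 Pw_h=V_2w_h+Wu_h.
\]
The source satisfies
\[
 \|e^\Phi Wu_h\|_{L^{4/3}(I;L^1(0,a))}\le\|W\|_{L^2(I;L^1(0,a))}[u_h]_h=O(1).
\]
Proposition~\ref{prop:carleman} therefore gives $[w_h]_h=O(e^{\varepsilon/h})$ for every $\varepsilon>0$. So Lemma~\ref{lem:vanish} applies to both $u_h$ and $w_h$. If $\eta$ is a weak limit point of $u_h(0)$ in $L^2(\R)$, we conclude that
\begin{equation}\label{eq:eta}
 \eta=0\ \text{ and }\ K(0)\eta=0\quad\text{on }(0,a),\qquad
 \|\eta-\varphi\|_2\le\tfrac12\|\varphi\|_2.
\end{equation}

Now let $g\in L^2(0,a)$, and put $\psi=K(0)^*g$ and $\psi_+=\1_{\{x>a\}}\psi$. By \eqref{eq:K}, $\psi$ vanishes for $x<0$. Thus \eqref{eq:eta} gives
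\[
 \langle\eta,\psi_+\rangle=\langle\eta,\psi\rangle=\langle K(0)\eta,g\rangle=0.
\]
It follows that $|\langle\varphi,\psi_+\rangle|\le\frac12\|\varphi\|_2\|\psi_+\|_2$. Since $\varphi\in C_c^\infty(a,\infty)$ is arbitrary, $\psi_+=0$. We have shown that $K(0)^*$ maps $L^2(0,a)$ into itself.

Interchanging $V_1$ and $V_2$ replaces $K$ by $K^*$, so $K(0)$ also maps $L^2(0,a)$ into itself. Together with \eqref{eq:K}, this shows that $K(0)$ commutes with $\1_{\{x<a\}}$ for every $a\in\R$. By the spectral theorem, it commutes with multiplication by $e^{i\xi x}$ for every $\xi\in\R$. Undoing the translation, we have proved this at almost every time. Strong continuity extends it to all $t\in[0,T]$.

\medskip
\noindent\emph{Step 3: Galilean boosts.}
Fix $t<T$ and $b\in\R$, and let $\mathsf T_b$ denote translation by $b$. By \eqref{eq:short} and \eqref{eq:K},
\[
 \|K(t+\rho)S(\rho)-S(\rho)K(t)\|_{L^2\to L^2}\longrightarrow0\quad\text{as }\rho\downarrow0.
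\]
Conjugate this operator by $e^{i\xi x}$, with $\xi=b/(2\rho)$. By Step 2 and \eqref{eq:galilei}, we obtain
\[
 \|K(t+\rho)\mathsf T_bS(\rho)-\mathsf T_bS(\rho)K(t)\|_{L^2\to L^2}\longrightarrow0.
\]
Taking strong limits gives $K(t)\mathsf T_b=\mathsf T_bK(t)$. The operator $K(t)$ is the identity on $L^2_-$, and the translates of $L^2_-$ have dense union. Hence $K(t)=\mathrm{Id}$ for all $t$, and $U_1=U_2$.

Subtracting the two equations gives $W(t)U_1(t,0)\varphi=0$ almost everywhere, for each $\varphi\in L^2(\R)$. For almost every $t$, this holds for all $\varphi$ in a countable dense set. Since $U_1(t,0)$ is unitary, passing to almost everywhere convergent subsequences shows that $W(t,x)\psi(x)=0$ for almost every $x$, for each $\psi\in L^2(\R)$. Take $\psi(x)=e^{-x^2}e_k$, where $(e_k)$ is an orthonormal basis of $\HH$. This gives $W=0$ almost everywhere.
\end{proof}

\section{Half-spaces and waveguides: Proof of Corollary \ref{cor:cylinder}}\label{sec:cylinder}

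\begin{proof}[Proof of Corollary~\ref{cor:cylinder}]
Take $\HH=L^2(M)$. Solutions are defined as before, by even reflection and Duhamel's formula, now with the group $S(t)e^{-itA}$. Set
\[
 \widetilde u(t,x)=e^{itA}u(t,x,\cdot),\qquad
 \widetilde V(t,x)=e^{itA}\,V(t,x,\cdot)\,e^{-itA},
\]
where $V(t,x,\cdot)$ acts by multiplication. The potential $\widetilde V$ is strongly measurable and self-adjoint, and $\|\widetilde V(t,x)\|\le\|V\|_\infty$. After extension by zero to $x<0$, it is admissible.

Duhamel's formula shows that $u$ solves the problem on $(0,\infty)\times M$ with input $f$ exactly when $\widetilde u$ solves \eqref{eq:ibvp} with potential $\widetilde V$ and input $e^{itA}f$. Hence the boundary map in the statement is
\[
 e^{-itA}N_{\widetilde V}\,e^{itA}\colon L^{4/3}((0,T);\HH)\longrightarrow L^4((0,T);\HH).
\]
This map is bounded, so it is determined by its values on smooth compactly supported inputs. If two potentials have the same boundary map, then $N_{\widetilde V_1}=N_{\widetilde V_2}$. Theorem~\ref{thm:main} gives $\widetilde V_1=\widetilde V_2$, and therefore $V_1=V_2$.
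\end{proof}

Even for smooth $V$, the function $t\mapsto\widetilde V(t,x)$ is in general not continuous in operator norm. So the absence of a time regularity assumption in Theorem~\ref{thm:main} is needed here even in the smooth case.

\section{Recovery from the total mass: Proof of Theorem \ref{thm:mass}}\label{sec:mass}

The mass determines the skew-Hermitian part of $N_V$, and causality determines the rest.

\begin{proof}[Proof of Theorem~\ref{thm:mass}]
Green's identity \eqref{eq:green} with $u=v=u^f$ gives
\[
 \|u^f(T)\|_{L^2(0,\infty)}^2=2\im\int_0^T\langle f,N_Vf\rangle\,dt.
\]
Consider the bounded sesquilinear form
\[
 q(f,g)=\int_0^T\langle f,(N_{V_1}-N_{V_2})g\rangle\,dt
\]
on $L^{4/3}((0,T);\HH)$. By hypothesis and density, $q(f,f)$ is real for every $f$. So $q$ is Hermitian.

If $g$ vanishes on $(0,s)$, then so does $N_{V_j}g$. Hence $q(f,g)=0$ when $f$ is supported in $[0,s]$ and $g$ in $[s,T]$. Since $q$ is Hermitian, the same holds with the supports interchanged. Divide $(0,T)$ into $n$ equal intervals $I_k$. For bounded $f$ and $g$ we then have
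\[
 |q(f,g)|\le\sum_{k=1}^n|q(\1_{I_k}f,\1_{I_k}g)|
 \le Cn\,(T/n)^{3/2}\|f\|_\infty\|g\|_\infty.
\]
Letting $n\to\infty$ gives $q=0$. Thus $N_{V_1}=N_{V_2}$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Comments on related problems}\label{sec:comments}

\subsection{A bounded interval observed at both ends}

Let $V$ be real and bounded on $(0,T)\times(0,\ell)$. Given $f_0,f_\ell\in C_c^\infty(0,T)$, there is a unique $u\in C([0,T];L^2(0,\ell))$ with
\[
 Pu=Vu,\qquad u(0)=0,\qquad \partial_xu(\cdot,0)=f_0,\qquad \partial_xu(\cdot,\ell)=f_\ell.
\]
It is obtained by subtracting a smooth extension of the boundary data and using the Neumann Laplacian. The time averages $\int\theta u\,dt$ lie in $H^2(0,\ell)$, so the traces of $u$ and $\partial_xu$ are distributions in $t$.

\begin{proposition}
For all $T,\ell>0$, the map $(f_0,f_\ell)\mapsto(u(\cdot,0),u(\cdot,\ell))$ determines $V$.
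\end{proposition}

\begin{proof}
Let $V_1,V_2$ have the same map, and extend them by zero to $\R$. We repeat Step 2 of Lemma~\ref{lem:data}, with $v(t)=U_2(t,T)\psi$ and $\psi\in L^2_-$. If $u_1,u_2$ have the same inputs, then $u_2-u_1$ has zero Cauchy data at both ends. As in Step 1 of that lemma, its extension by zero solves $Pd=V_2d+Wu_1$ on the whole line. Hence $\iint\langle u_1,Wv\rangle=0$.

Let $z$ solve $Pz=V_1z+Wv$ on $(0,\ell)$, with $z(T)=0$ and homogeneous Neumann conditions. Green's formula on the interval gives, for all inputs,
\[
 \int_0^T\bigl(\langle f_0,z(\cdot,0)\rangle-\langle f_\ell,z(\cdot,\ell)\rangle\bigr)dt
 =\iint\langle u_1,Wv\rangle\,dx\,dt=0,
\]
where the left side is a distributional pairing. So $z$ also has zero Cauchy data, and its extension by zero solves the same equation on the whole line. Pairing it with $U_1(t,0)\varphi$, where $\varphi\in L^2_-$, gives $R_{V_1}=R_{V_2}$ as before. Theorem~\ref{thm:main} completes the proof.
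\end{proof}

\subsection{The endpoints of the time interval}

Suppose that $V_1$ and $V_2$ are known to agree near $t=0$ and near $t=T$. The density argument in Step 1 of the proof of Theorem~\ref{thm:main}, applied on these two short intervals, then gives $K(0)=K(T)=\mathrm{Id}$. So $U_1(T,0)=U_2(T,0)$, and the question reduces to an initial-to-final-state problem of the type studied in~\cite{CaroRuiz}. Without this information $K(0)$ and $K(T)$ are unknown, and that reduction is not available. Our argument uses only a short time interval around each instant.

\subsection{What the proof does not give}

Self-adjointness of the potentials is used to make $K(t)$ unitary, which provides the bound on $\|w_h\|_{\X}$ in \eqref{eq:carleman}. We make no claim for complex potentials. We also do not treat a bounded interval that is observed at one end and reflecting at the other. The solutions of Proposition~\ref{prop:solutions} exchange high-frequency waves with $x=+\infty$, and a reflecting end would send these waves back into the region where Gaussian decay is required. Finally, the proof passes through weak limits and gives no stability estimate.

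\end{document}
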